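\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\sm}{\setminus}
\newcommand{\sea}{\searrow}
\newcommand{\nea}{\nearrow}
\newcommand{\da}{\Delta}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\lov}{{\mathcal Lo}}
\newcommand{\bd}{\operatorname{Bd}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\ec}{\operatorname{EC}}
\newcommand{\thom}{\text{\tt Hom}\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Regular neighborhoods of graph complexes]
{Regular neighborhoods of Hom-complexes, neighborhood complexes,
and Dowker complexes}
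\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozlov proved that the complexes $\cn(G)$ and $\thom(K_2,G)$ of a graph
$G$ have the same simple homotopy type. We strengthen this to a
statement about PL homeomorphism. If $G$ has $n$ vertices and no loops,
then both complexes lie in $(n-2)$-spheres, and a PL homeomorphism of
these spheres carries a regular neighborhood of one complex onto a
regular neighborhood of the other. Moreover, every manifold with spine
$\thom(K_2,G)$ has spine $\cn(G)$, and the converse holds after taking
the product with a ball, whose dimension we bound sharply.

We also prove an ambient version of Dowker's theorem, and determine
exactly when it holds equivariantly. It follows that the independence
complex of a hypergraph with $m$ vertices and $k\leq m$ edges, and no
isolated vertices, has the simple homotopy type of the $(m-k)$-fold
suspension of the independence complex of the transposed hypergraph.
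\end{abstract}

\maketitle

\section{Introduction.}

The neighborhood complex $\cn(G)$ and the polyhedral complex
$\thom(K_2,G)$ are two standard topological models of a graph $G$. They
are homotopy equivalent, see \cite{BK}, and Kozlov \cite{Ko} connected
them by an explicit chain of collapses and expansions, thus showing that
they have the same simple homotopy type.

This theorem has been extended several times. Csorba \cite{Cs} compared
the simple ${\mathbb Z}_2$-homotopy types of various graph complexes.
Barmak \cite{Ba} proved simple homotopy versions of Quillen's fiber
lemma, of the nerve lemma, and of Dowker's theorem \cite{Do}; these imply
both Kozlov's theorem and his conjecture on crosscut complexes. Brun and
Grinberg \cite{BG} gave explicit collapses for Dowker's theorem.

All these results concern a stable invariant. The simple homotopy type of
a complex determines its regular neighborhood in a sphere of large
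dimension. It does not determine the position of the complex in a given
sphere, as knots show, and it does not determine the homotopy type of the
Alexander dual, cf.\ \cite{MR}. Our complexes, however, come with
preferred spheres. If $G$ has $n$ vertices and no loops, then
$$\cn(G)\subseteq\cn(K_n)\cong S^{n-2},\qquad
\thom(K_2,G)\subseteq\thom(K_2,K_n)\cong S^{n-2}.$$
The closest earlier comparison up to homeomorphism known to us is due to
Schultz \cite{Sc}. It deals with those complexes $\thom(T,K_n)$ which are
manifolds, and for $T=K_2$ it identifies the two ambient spheres.

Our main result, Theorem~\ref{thm:main}, says that under a single
identification of these spheres the complexes $\cn(G)$ and
$\thom(K_2,G)$ have a common regular neighborhood, for every such $G$.
It also treats all other ambient manifolds, now allowing loops. Every
manifold with spine $\thom(K_2,G)$ has spine $\cn(G)$. Conversely, if $W$
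has spine $\cn(G)$, and $\delta$ is the maximal degree of $G$, then
$W\times D^{\delta-1}$ has spine $\thom(K_2,G)$. Neither $n-2$ nor
$\delta-1$ can be lowered, and in general neither complex collapses onto
a copy of the other. The proof also gives a formal deformation consisting
of one run of expansions and one run of collapses, with no subdivisions;
Kozlov asked in \cite{Ko} for such a simplification.

The statement which one would most like to have is the ambient version of
Dowker's theorem for an arbitrary relation $R\subseteq X\times Y$. Here
the argument for graphs is not available, since the analog of
$\thom(K_2,G)$ need not fit into either of the two spheres. We prove this
version in Section~\ref{sec:dowker}, using polarity of polytopes. When
$|X|=|Y|$, the regular neighborhoods of the two Dowker complexes in
$\partial\da^X$ and $\partial\da^Y$ correspond under a homeomorphism of
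spheres. In general, both are stabilizations of one submanifold of
$S^{r-2}$, where $r$ is the rank of any nonnegative matrix with zero
set~$R$. Passing to complements, we obtain in Section~\ref{sec:ind} an
unstable form of results of Kawamura \cite{Ka} and Tsukuda \cite{Ts}.

One point is left unresolved. We do not know whether the factor
$D^{\delta-1}$ above can be omitted once the dimension of $W$ exceeds that
of $\thom(K_2,G)$ by three.

\section{Notations.}

All complexes are finite and all polyhedra are compact. Maps,
homeomorphisms and manifolds are piecewise linear. We write $P\sea P'$, or
$P'\nea P$, if the polyhedron $P$ collapses onto $P'$. We write $D^t$ for
the $t$-ball and $*$ for the join, and we set $S^{-1}=\emptyset$ and
$\Sigma^tP=P*S^{t-1}$.

For a finite set $X$, let $\da^X\subset\rr^X$ be the standard simplex, and
let $b_A$ be the barycenter of its face $\da^A$. The barycentric
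subdivision of a complex $K$ is denoted by $\bd K$, and the order complex
of a poset $P$ by $\da(P)$. We use the following special case of
\cite[Theorem 4.1]{Ko}.

\begin{thm}\label{thm:mono}
Let $\varphi$ be an order-preserving self-map of a finite poset $P$, with
$\varphi(x)\geq x$ for all $x$, or with $\varphi(x)\leq x$ for all $x$.
Then $\da(P)$ collapses onto the order complex of the set of fixed points
of $\varphi$.
\end{thm}

Let $R\subseteq X\times Y$ be a relation between nonempty finite sets. For
$A\subseteq X$, let $N(A)$ be the set of all $y$ related to every element
of $A$, and define $N(B)\subseteq X$ for $B\subseteq Y$ symmetrically. The
{\it Dowker complex} $K_X\subseteq\da^X$ consists of the faces $A$ with
$N(A)\neq\emptyset$, and $K_Y\subseteq\da^Y$ is defined in the same way.
We call $R$ {\it proper} if $K_X\subseteq\partial\da^X$ and
$K_Y\subseteq\partial\da^Y$, that is, if no element of either set is
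related to all elements of the other. If $R$ is not proper, then one
Dowker complex is the full simplex and the other is a cone.

Let $\cl(R)$ be the set of pairs $(A,B)$ of nonempty sets with $N(A)=B$
and $N(B)=A$, ordered by inclusion of the first entries. The {\it Lov\'asz
complex} is $\lov(R)=\da(\cl(R))$. It has two embeddings
$$i_X:\lov(R)\to K_X,\quad (A,B)\mapsto b_A,\qquad
i_Y:\lov(R)\to K_Y,\quad (A,B)\mapsto b_B,$$
both linear on simplices. As in \cite{Ko}, Theorem~\ref{thm:mono} applied
to $N\circ N$ gives
\begin{equation}\label{eq:lov}
K_X\sea i_X(\lov(R)),\qquad K_Y\sea i_Y(\lov(R)).
\end{equation}

The {\it neighborhood complex} $\cn(G)$ of a graph $G$ is the Dowker
complex of its adjacency relation. The {\it degree} of a vertex $v$ is
$|N(\{v\})|$. For graphs $T$ and $G$, the complex $\thom(T,G)$ is the
union of all cells $\prod_{t\in V(T)}\da^{\eta(t)}$ such that the sets
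$\eta(t)\subseteq V(G)$ are nonempty, and
$\eta(s)\times\eta(t)\subseteq E(G)$ for each edge $(s,t)$ of $T$. For
$T=K_2$ we write the cell $\da^A\times\da^B$ as $(A,B)$.

\section{Regular neighborhoods and star-shaped spheres.}

We recall four facts from \cite[Chapter 3]{RS}. In the first two, $P$ is a
polyhedron in the interior of a manifold, and neighborhoods are taken in
that interior.

\begin{enumerate}
\item[(R1)] A polyhedral neighborhood of $P$ is regular if and only if it
is a manifold which collapses onto $P$. Hence, if $P\sea P'$, a regular
neighborhood of $P$ is also a regular neighborhood of $P'$.
\item[(R2)] Any two regular neighborhoods of $P$ are related by an ambient
isotopy which fixes $P$.
\item[(R3)] A collapsible manifold is a ball.
\item[(R4)] Divide the vertices of a triangulated closed manifold into two
classes, spanning full subcomplexes $L_+$ and $L_-$. Let $\varphi$ be
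linear on simplices, positive on $L_+$, and negative on $L_-$. Then
$\{\varphi\geq0\}$ and $\{\varphi\leq0\}$ are regular neighborhoods of
$L_+$ and $L_-$, and each is the closure of the complement of the other.
\end{enumerate}

\begin{df}
A compact manifold $W$ is a {\bf thickening} of a polyhedron $P$, and $P$
is a {\bf spine} of $W$, if $W$ collapses onto a copy of $P$.
\end{df}

After adding a collar to $W$ we may assume that this copy lies in the
interior. Two polyhedra with a common thickening have the same simple
homotopy type.

A {\it star-shaped sphere} in a real vector space $E$ is a polyhedron in
$E\sm\{0\}$ which meets each ray from the origin exactly once. Radial
projection between two such spheres is usually not piecewise linear. The
next lemma is the standard remedy.

\begin{lm}\label{lm:radial}
Let $S$ and $S'$ be star-shaped spheres in $E$, and let $c_1,\dots,c_k$ be
finite unions of closed convex polyhedral cones. There is a homeomorphism
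$S\to S'$ which is the identity on $S\cap S'$, and which maps each
$S\cap c_j$ onto $S'\cap c_j$. It can be chosen to commute with any given
finite linear group which preserves $S$, $S'$, and the family $\{c_j\}$.
\end{lm}

\pr Write $S=\{g=1\}$ and $S'=\{g'=1\}$, where $g$ and $g'$ are positively
homogeneous and piecewise linear. Choose an invariant arrangement of
linear hyperplanes with pointed cells, such that $g$ and $g'$ are linear
on each cell, and such that $\{g=g'\}$ and all $c_j$ are unions of cells.
Subdivide it barycentrically. As the new ray in a cell take the sum of the
unit vectors on its edges, for an invariant inner product. The resulting
simplicial fan triangulates both $S$ and $S'$, and the simplicial
isomorphism between these two triangulations is the required map.
\qed

\vskip5pt

We now show that an embedding which survives a projection is a
stabilization of its projected image.

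\begin{lm}\label{lm:lift}
Let $Q$ be a polytope of dimension $r-1$, and let $L$ be a subcomplex of a
triangulation of $\partial Q$. Let $\pi:\da^X\to Q$ be an affine map whose
image has dimension $r-1$. Suppose that $i:L\to\partial\da^X$ is linear on
simplices, and that $\pi\circ i$ is the inclusion of $L$. Then there is a
homeomorphism
$$h:\partial\da^X\longrightarrow\partial Q*S^{|X|-r-1}$$
such that $h\circ i$ is the inclusion of $L$.
\end{lm}

\pr Take $b_X$ as the origin of the affine hull $E$ of $\da^X$, and
$\pi(b_X)$ as the origin of the affine hull $F$ of $Q$. Note that
$\pi(b_X)$ is an interior point of $Q$. Now $\pi$ is a linear surjection,
so we may write $E=F\oplus E_0$, where $E_0=\ker\pi$ has dimension
$|X|-r$. In these coordinates $i(x)=(x,\zeta(x))$ for $x\in L$.

Set $\zeta=0$ at the vertices of $\partial Q$ which are not in $L$. Extend
$\zeta$ to a map $F\to E_0$ which is linear on the cone over each simplex
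of $\partial Q$. The shear
$$\Phi(x,z)=(x,z-\zeta(x))$$
is a positively homogeneous homeomorphism of $E$, and $\Phi(i(x))=(x,0)$
for $x\in L$. Hence $\Phi(\partial\da^X)$ is a star-shaped sphere
containing $L$. Let $O\subset E_0$ be a polytope with the origin in its
interior. The boundary of the convex hull of $Q\cup O$ is another
star-shaped sphere containing $L$, and it equals $\partial Q*\partial O$.
Compose $\Phi$ with the homeomorphism from Lemma~\ref{lm:radial}.
\qed

\begin{rem}\label{rem:equiv}
If a finite group acts on all the data, we can choose the splitting
$E=F\oplus E_0$ to be invariant. Then $h$ is equivariant, for any invariant
choice of $O$.
\end{rem}

\section{The ambient Dowker theorem.}\label{sec:dowker}

\begin{df}
A {\bf matrix for} $R\subseteq X\times Y$ is a real nonnegative matrix
$M=(M_{xy})$ such that $M_{xy}=0$ if and only if $(x,y)\in R$.
\end{df}

Such a matrix determines a pair of nested polytopes, a construction
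familiar from the study of nonnegative rank, see \cite{GG}. We shall find
the Lov\'asz complex both on the outer polytope and on its polar.

\begin{thm}\label{thm:dowker}
Let $R$ be a proper relation, and let $M$ be a matrix for $R$ of rank $r$.
There exist a polytope $Q$ of dimension $r-1$, a simplicial embedding $j$
of $\lov(R)$ onto a full subcomplex of a derived subdivision of
$\partial Q$, and homeomorphisms
$$h_X:\partial\da^X\to\partial Q*S^{|X|-r-1},\qquad
h_Y:\partial\da^Y\to\partial Q*S^{|Y|-r-1},$$
such that $h_X\circ i_X=j=h_Y\circ i_Y$.
\end{thm}

\pr Since $R$ is proper, $M$ has no zero rows or columns. Rescale the rows
so that each has sum $1$. Let $U\subseteq\rr^Y$ be the row space, and set
$$Q=U\cap\da^Y,\qquad \mu:\da^X\to Q,\quad \mu(p)=p^TM.$$
The point $o=\mu(b_X)$ has only positive coordinates. Therefore $Q$ has
dimension $r-1$, and $o$ is an interior point of $Q$. The image of $\mu$
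also has dimension $r-1$, because the rows span $U$.

For $(A,B)\in\cl(R)$ let $Q_B$ be the face of $Q$ on which the coordinates
indexed by $B$ vanish. The coordinate $\mu(b_A)_y$ is zero exactly when
$y\in N(A)=B$. This has three consequences. The face $Q_B$ is nonempty and
proper, with $\mu(b_A)$ in its relative interior. The set $B$ consists of
{\it all} coordinates which vanish on $Q_B$. Finally, $(A,B)\mapsto Q_B$
is an order embedding of $\cl(R)$ into the face poset of $\partial Q$.

We turn to the polar. Let $\ell_y\in U^*$ be the $y$th coordinate divided
by $o_y$. By Farkas' lemma, the polytope
$$Q^*=\{\ell\in U^*\,|\,\ell\geq0\text{ on }Q,\ \ell(o)=1\}$$
is the convex hull of the points $\ell_y$. Thus
$\nu(q)=\sum_yq_y\ell_y$ defines an affine surjection $\nu:\da^Y\to Q^*$.
The polytope $Q^*$ is polar to $Q$, and the face $Q_B^*$ dual to $Q_B$
consists of the functionals in $Q^*$ which vanish on $Q_B$. All $\ell_y$
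are nonnegative on $Q$, so $Q_B^*$ is the convex hull of those $\ell_y$
which vanish on $Q_B$, that is, of the $\ell_y$ with $y\in B$. Hence
$\nu(b_B)$ lies in the relative interior of $Q_B^*$.

Form derived subdivisions of $\partial Q$ and $\partial Q^*$. Use the point
$\mu(b_A)$ in $Q_B$, the point $\nu(b_B)$ in $Q_B^*$, and centroids in all
other faces. Then $j=\mu\circ i_X$ and $j^*=\nu\circ i_Y$ are simplicial
embeddings onto full subcomplexes. Duality of faces gives a simplicial
isomorphism $\theta:\partial Q^*\to\partial Q$ of the two subdivisions, and
$\theta\circ j^*=j$.

Lemma~\ref{lm:lift} applied to $\mu$ gives $h_X$. Applied to $\nu$, it
gives a homeomorphism $\partial\da^Y\to\partial Q^**S^{|Y|-r-1}$ which takes
$i_Y$ to $j^*$. Composing the latter with $\theta*\mathrm{id}$ we get~$h_Y$.
\qed

\begin{crl}\label{crl:dowker}
Let $R$ be proper, with $t=|X|-|Y|\geq0$. Given any regular neighborhoods
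of $K_X$ in $\partial\da^X$ and of $K_Y$ in $\partial\da^Y*S^{t-1}$, there
is a homeomorphism $\partial\da^X\to\partial\da^Y*S^{t-1}$ which takes the
first onto the second, and which takes $i_X$ to~$i_Y$.

Furthermore, there is a manifold $W\subseteq S^{r-2}$ such that the regular
neighborhoods of $K_X$ in $\partial\da^X$ and of $K_Y$ in $\partial\da^Y$
are homeomorphic to $W\times D^{|X|-r}$ and to $W\times D^{|Y|-r}$.
\end{crl}

\pr The homeomorphism $(h_Y^{-1}*\mathrm{id})\circ h_X$ takes $i_X$ to
$i_Y$. By \eqref{eq:lov} and (R1), the given neighborhoods are regular
neighborhoods of the two copies of $\lov(R)$, so the first claim follows
from (R2). For the second, let $W$ be a regular neighborhood of
$j(\lov(R))$ in $\partial Q$. The sphere $\partial Q$ has a product
neighborhood $\partial Q\times D^s$ in $\partial Q*S^{s-1}$, and
$W\times D^s$ is a regular neighborhood of $j(\lov(R))$ by~(R1).
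\qed

\vskip5pt

For symmetries, the obvious necessary condition is sufficient.

\begin{thm}\label{thm:equiv}
Let a finite group $\Gamma$ act on $X$ and on $Y$, preserving a proper
relation $R$. An equivariant homeomorphism
$h:\partial\da^X\to\partial\da^Y$ with $h\circ i_X=i_Y$ exists if and only
if the representations $\rr^X$ and $\rr^Y$ of $\Gamma$ are isomorphic.
\end{thm}

\pr Suppose that $h$ exists. The fixed set of a subgroup $\Gamma'$ in
$\partial\da^X$ is a sphere of dimension $|X/\Gamma'|-2$, so
$|X/\Gamma'|=|Y/\Gamma'|$. The number of orbits of a cyclic group is the
average number of fixed points of its elements, and all its generators fix
the same points. By induction on the order of $\gamma\in\Gamma$, we see
that $\gamma$ fixes equally many points in $X$ and in $Y$. Thus the two
characters agree.

Conversely, run the proof of Theorem~\ref{thm:dowker} with the $0/1$ matrix
for $R$. All the constructions are then equivariant. The two kernels
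$E_X$, $E_Y$ which occur in the applications of Lemma~\ref{lm:lift} satisfy
$\rr^X\cong U\oplus E_X$ and $\rr^Y\cong U^*\oplus E_Y$. As $U\cong U^*$, the
assumption gives $E_X\cong E_Y$. Choose invariant polytopes in $E_X$ and
$E_Y$ which correspond under this isomorphism. By
Remark~\ref{rem:equiv}, the map $h_Y^{-1}\circ h_X$ is equivariant.
\qed

\section{Desuspending independence complexes.}\label{sec:ind}

Let $H$ be a hypergraph on $X$ whose edges $e_y$, $y\in Y$, are nonempty
and cover $X$. The {\it independence complex} $\ind(H)$ consists of the
subsets of $X$ which contain no edge. The {\it transposed hypergraph} $H^T$
has vertex set $Y$ and edges $\{y\,|\,x\in e_y\}$, for $x\in X$.

\begin{thm}\label{thm:ind}
\begin{enumerate}
\item[(a)] If $t=|X|-|Y|\geq0$, then $\ind(H)$ and $\Sigma^t\ind(H^T)$ have
a common thickening of dimension $|X|-2$. In particular, they have the same
simple homotopy type.
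\item[(b)] Let $r$ be the rank of a nonnegative matrix whose positive
entries are exactly the incidences of $H$. There is a polyhedron
$Z\subseteq S^{r-2}$ such that $\ind(H)$ and $\ind(H^T)$ have the simple
homotopy types of $\Sigma^{|X|-r}Z$ and $\Sigma^{|Y|-r}Z$.
\end{enumerate}
\end{thm}

\pr The relation $R=\{(x,y)\,|\,x\notin e_y\}$ is proper. A nonempty set
$A\subsetneq X$ is not a face of $K_X$ if and only if it meets every edge,
that is, if and only if $X\sm A$ is independent. So the vertices of
$\bd\partial\da^X$ outside $\bd K_X$ span a copy of $\bd\ind(H)$. By (R4)
and (R2), the closed complement of a regular neighborhood of $K_X$ is a
thickening of $\ind(H)$.

In the same way, the vertices of $(\bd\partial\da^Y)*S^{t-1}$ outside
$\bd K_Y$ span a copy of $\Sigma^t\ind(H^T)$. The two closed complements are
homeomorphic by Corollary~\ref{crl:dowker}, which proves (a).

For (b), let $Z$ be spanned by the vertices of the subdivided $\partial Q$
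outside $j(\lov(R))$. The closed complement of a regular neighborhood of
$j(\lov(R))$ in $\partial Q*S^{s-1}$ is a thickening of $\Sigma^sZ$. Now
apply Theorem~\ref{thm:dowker} and \eqref{eq:lov}.
\qed

\vskip5pt

For a graph $G$, the complex $\ind(G^T)$ is the {\it edge covering complex}
$\ec(G)$. Its faces are the sets of edges whose complement covers all
vertices.

\begin{crl}
Let $G$ be a simple graph with $n$ vertices, $m$ edges, and no isolated
vertices. If $m\geq n$, then $\ec(G)$ has the simple homotopy type of
$\Sigma^{m-n}\ind(G)$. If $m\leq n$, then $\ind(G)$ has the simple homotopy
type of $\Sigma^{n-m}\ec(G)$.
\end{crl}

\begin{rem}
Kawamura \cite{Ka} proved the corresponding statement for homology groups,
and Tsukuda \cite{Ts} refined and generalized it by identifying the
homotopy types of the suspended Alexander duals. An equivalence of
Alexander duals only yields a stable equivalence of the complexes
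themselves. Theorem~\ref{thm:ind} needs no additional suspensions.

The incidence matrix of a bipartite graph has dependent rows, so part (b)
recovers the fact that its independence complex is a suspension,
cf.\ \cite{NR}. For the slack matrix of a polytope we get $Z=\emptyset$ and
$\ind(H)\simeq S^{|X|-r-1}$, in agreement with the description by Gale
diagrams in \cite{Ay}. This also shows that the exponents in (b) cannot be
increased.
\end{rem}

\section{Thickenings and collapsible maps.}

The next proposition is an application of Cohen's theory of dual cells
\cite{Co}. The corresponding statement about embeddability is proved by
Melikhov in \cite[Section 1]{Me}. We need to keep track of regular
neighborhoods, so we include a proof.

Let $F:J\to L$ be a simplicial map, where $J$ is a triangulated
$d$-manifold. Choose a derived subdivision $J'$ such that $F:J'\to\bd L$ is
simplicial. For a simplex $\alpha$ of $L$, let $B_\alpha$ be the full
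subcomplex of $J'$ on the new vertices in those simplices $\tau$ for which
$F(\tau)\supseteq\alpha$. Cohen's theorem \cite[\S5]{Co} says that if
$B_\alpha$ is nonempty and misses $\partial J$, then it is a manifold of
dimension $d-\dim\alpha$, with boundary
$\bigcup_{\beta\supsetneq\alpha}B_\beta$.

\begin{prop}\label{prop:cohen}
Let $f:P\to P'$ be a surjection of polyhedra, all of whose point inverses
are collapsible. Then every thickening of $P$ is a thickening of $P'$.
\end{prop}

\pr Let $W$ be a thickening with $P$ in its interior. Choose triangulations
$J$ of $W$ and $K$ of $P'$, such that $P$ is a full subcomplex of $J$ and
$f$ is simplicial. Let $L=c*K$ be a cone. Extend $f$ to a simplicial map
$F:J\to L$ by sending all vertices outside $P$ to $c$.

The union $W_0=\bigcup_{\alpha\in K}B_\alpha$ is the derived neighborhood of
$P$ in $J'$. It lies in the interior of $W$ and is homeomorphic to $W$. For
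$\alpha\in K$, send each $\tau$ with $F(\tau)\supseteq\alpha$ to its face
spanned by the vertices which map into $\alpha$. By Theorem~\ref{thm:mono},
$B_\alpha$ collapses onto the full subcomplex given by $F(\tau)=\alpha$,
which is $f^{-1}(b_\alpha)$. So $B_\alpha$ is a ball by (R3), and
$$\partial B_\alpha=B_{c*\alpha}\cup
\bigcup_{\alpha\subsetneq\beta\in K}B_\beta.$$
The interiors of these balls are disjoint from each other, and from the
subcomplexes $B_{c*\alpha}$.

We retriangulate $W_0$. Keep the subcomplexes $B_{c*\alpha}$. Going through
$\alpha\in K$ in order of decreasing dimension, replace $B_\alpha$ with the
cone over its boundary, with a new apex $v_\alpha$. The new vertices span a
copy of $\bd K$. Every other simplex has the form $\gamma\cup\eta$, where
$\eta$ is a nonempty old simplex and $\gamma$ is a possibly empty simplex of
$\bd K$.

Fix $\eta$, and let $c*\alpha(\eta)$ be the smallest element of the chain
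$F(\eta)$. Then $\eta$ lies in $B_{c*\alpha}$ if and only if
$\alpha\subseteq\alpha(\eta)$. Thus $\gamma\cup\eta$ is a simplex if and
only if $\gamma$ is a chain of faces of $\alpha(\eta)$. For
$v_{\alpha(\eta)}\notin\gamma$, pair $\gamma\cup\eta$ with
$\gamma\cup\{v_{\alpha(\eta)}\}\cup\eta$. Remove these pairs in order of
decreasing $\dim\eta$ and, for fixed $\eta$, of decreasing $\dim\gamma$.
Each removal is an elementary collapse, so $W_0\sea\bd K$.
\qed

\vskip5pt

Let $I\subsetneq V(T)$ be an independent set of a graph $T$. Let
$\thom_I(T,G)$ be the image of the restriction map
$\thom(T,G)\to\thom(T-I,G)$. This smaller model was introduced by Csorba,
who showed that it is homotopy equivalent to $\thom(T,G)$, see
\cite[Section 3]{Sc}.

\begin{thm}\label{thm:small}
\begin{enumerate}
\item[(a)] Every thickening of $\thom(T,G)$ is a thickening of
$\thom_I(T,G)$.
\item[(b)] Suppose that no vertex of $I$ is isolated, and that $G$ has
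maximal degree $\delta\geq1$. If $W$ is a thickening of $\thom_I(T,G)$, then
$W\times D^{|I|(\delta-1)}$ is a thickening of $\thom(T,G)$.
\end{enumerate}
\end{thm}

\pr For a cell $\eta$ of $\thom_I(T,G)$ and $i\in I$, let $N_i(\eta)$ be the
set of common neighbors of the union of the sets $\eta(t)$, over all $t$
adjacent to $i$. The fiber of the restriction map over an interior point of
$\eta$ is the convex polytope $\prod_{i\in I}\da^{N_i(\eta)}$. So (a) follows
from Proposition~\ref{prop:cohen}.

In (b) we have $|N_i(\eta)|\leq\delta$. Let $D$ be a cube of dimension
$\delta-1$, and choose an affine map $a:\da^{V(G)}\to D$ which takes the
vertices to points in general position. Then $a$ is injective on every
$\da^{N_i(\eta)}$. Applying $a$ in the coordinates indexed by $I$, we embed
$\thom(T,G)$ in $\thom_I(T,G)\times D^I$. The image is
$\bigcup_\eta\eta\times C_\eta$, where
$C_\eta=\prod_{i\in I}a(\da^{N_i(\eta)})$.

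A convex polytope collapses onto any nonempty convex polytope contained in
it. Hence
$$\eta\times D^I\sea(\eta\times C_\eta)\cup(\partial\eta\times D^I).$$
If $\eta$ is a face of $\eta'$, then $C_{\eta'}\subseteq C_\eta$. So these
collapses can be performed one after another, in order of decreasing
$\dim\eta$. We obtain
$W\times D^I\sea\thom_I(T,G)\times D^I\sea\thom(T,G)$.
\qed

\section{Application to graph complexes.}

Let $V$ be a set with $n\geq2$ elements, and let $K_n$ be the complete graph
on $V$. Then $\cn(K_n)=\partial\da^V$, and the cells of $\thom(K_2,K_n)$ are
the pairs $(A,B)$ of disjoint nonempty subsets of $V$.

\begin{df}
For a subcomplex $K\subseteq\partial\da^V$, let $\cm(K)$ be the subcomplex of
$\thom(K_2,K_n)$ formed by the cells $(A,B)$ with $A\in K$. For a loopless
graph $G$ on $V$ we set $\cm(G)=\cm(\cn(G))$.
\end{df}

\begin{prop}\label{prop:sphere}
There is a homeomorphism $h:\thom(K_2,K_n)\to\partial\da^V$, commuting with
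the permutations of $V$, such that $h(\cm(K))$ is a regular neighborhood of
$K$, for every subcomplex $K\subseteq\partial\da^V$.
\end{prop}

\pr Let $E\subset\rr^V$ be the hyperplane $\sum z_v=0$. The map
$(p,q)\mapsto p-q$ identifies $\thom(K_2,K_n)$ with the star-shaped sphere
$\{z\in E\,|\,\sum|z_v|=2\}$, cf.\ \cite{BK}. The translation
$p\mapsto p-b_V$ identifies $\partial\da^V$ with another star-shaped sphere
in $E$. The cone
$$c(K)=\bigcup_{A\in K}\{z\in E\,|\,z_v\leq0\text{ for all }v\notin A\}$$
meets the first sphere in $\cm(K)$. Apply Lemma~\ref{lm:radial} to the family
of all cones $c(K)$. We get an equivariant homeomorphism $h$ with
$$h(\cm(K))=\bigl\{p\in\partial\da^V\bigm|\{v\,|\,p_v>1/n\}\in K\bigr\}.$$

Define a function $\varphi$, linear on the simplices of $\bd\partial\da^V$, by
$$\varphi(b_A)=\begin{cases}1/n,&\text{if }A\in K;\\
1/n-1/|A|,&\text{if }A\notin K.\end{cases}$$
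The first value is positive and the second is negative. By (R4), it is enough
to show that $h(\cm(K))=\{\varphi\geq0\}$.

Any $p\in\partial\da^V$ can be written as
$p=\sum_{i=1}^{n-1}\lambda_ib_{A_i}$, a convex combination, where
$A_i=\{v_1,\dots,v_i\}$ for some ordering of $V$. The coordinates
$p_{v_k}=\sum_{i\geq k}\lambda_i/i$ decrease weakly with $k$. So
$\{v\,|\,p_v>1/n\}$ is one of the sets $A_1,\dots,A_{n-1}$. Let $s\geq0$ be
the number of these sets which belong to $K$; they are $A_1,\dots,A_s$. Then
$p\in h(\cm(K))$ if and only if $p_{v_{s+1}}\leq1/n$. Finally,
$$\frac1n-p_{v_{s+1}}=\sum_{i\leq s}\frac{\lambda_i}n+
\sum_{i>s}\lambda_i\Bigl(\frac1n-\frac1i\Bigr)=\varphi(p).$$
\qed

\vskip5pt

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $G$ be a graph on $V$, with maximal degree $\delta\geq1$.
\begin{enumerate}
\item[(a)] If $G$ has no loops, then $\cm(G)$ is an $(n-2)$-manifold, and
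\begin{equation}\label{eq:main}
\thom(K_2,G)\nea\cm(G)\sea h^{-1}(\cn(G)).
\end{equation}
Any regular neighborhood of $\thom(K_2,G)$ in $\thom(K_2,K_n)$ is carried
onto any regular neighborhood of $\cn(G)$ in $\cn(K_n)$ by a homeomorphism of
these spheres which is isotopic to $h$.
\item[(b)] Every thickening of $\thom(K_2,G)$ is a thickening of $\cn(G)$.
\item[(c)] If $W$ is a thickening of $\cn(G)$, then $W\times D^{\delta-1}$ is
a thickening of $\thom(K_2,G)$.
\end{enumerate}
\end{thm}

\pr If $I$ consists of one vertex of $K_2$, then $\thom_I(K_2,G)=\cn(G)$. So
(b) and (c) are cases of Theorem~\ref{thm:small}.

Suppose that $G$ has no loops. By Proposition~\ref{prop:sphere}, $\cm(G)$ is
an $(n-2)$-manifold which collapses onto $h^{-1}(\cn(G))$. For each
$A\in\cn(G)$ choose $y_A\in N(A)$. Since $N(A)$ is disjoint from $A$, the
complex $\thom(K_2,G)$ lies in $\cm(G)$. The remaining cells of $\cm(G)$ are
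the pairs $(A,B)$ with $B\not\subseteq N(A)$. They split into pairs
$$(A,B),\quad(A,B\cup\{y_A\}),\qquad\text{where }y_A\notin B.$$
Remove these pairs in order of decreasing $|A|$ and, for fixed $A$, of
decreasing~$|B|$.

Consider a cell $(A',B')$ of $\cm(G)$ which properly contains $(A,B)$. It is
not in $\thom(K_2,G)$, because $N(A')\subseteq N(A)$. If $A'\neq A$, or if
$B'\sm\{y_A\}\neq B$, then it belongs to a pair which was removed earlier. So
each removal is an elementary collapse, and \eqref{eq:main} is proved.

By (R1), a regular neighborhood of $\cm(G)$ is a regular neighborhood both of
$\thom(K_2,G)$ and of $h^{-1}(\cn(G))$. The last assertion of (a) follows by
applying (R2) twice.
\qed

\begin{rem}
The map $h$ does not depend on $G$, and $\cm(G)$ grows with $G$, so
\eqref{eq:main} holds simultaneously for all loopless graphs on $V$.

Let $G^+$ be obtained from such a graph by adding an isolated vertex $w$. Then
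$\cm(G^+)$ contains $\cn(G)\times\{w\}$ as a subcomplex. The pairing above,
with $w$ in place of each $y_A$, collapses $\cm(G^+)$ onto this subcomplex.
This gives a formal deformation
$$\thom(K_2,G)\nea\cm(G^+)\sea\cn(G)$$
in which no cell is subdivided. Compare the biclique complex of \cite{BG},
which plays a similar role for two Dowker complexes.
\end{rem}

\begin{rem}
The derived neighborhood of $\thom(K_2,G)$ is invariant under the antipodal
map $(p,q)\mapsto(q,p)$. Hence, for loopless $G$, every regular neighborhood of
$\cn(G)$ in $\partial\da^V$ carries a free involution, and so does its closed
complement. By the proof of Theorem~\ref{thm:ind}, this complement is a
thickening of the independence complex of the hypergraph with edges
$V\sm N(\{v\})$, which is the dominance complex of the complementary graph.
Thus every dominance complex has the simple homotopy type of a free
${\mathbb Z}_2$-complex. Matsushita \cite{Ma} found a free involution on a model
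of the suspension of its Alexander dual.
\end{rem}

Theorem~\ref{thm:main} is sharp in three respects. The dimension in (a) cannot
be lowered, since $\cn(K_n)$ is an $(n-2)$-sphere. Next, for
$G=K_{\delta,\delta}$ the complex $\cn(G)$ is a pair of $(\delta-1)$-balls,
while $\thom(K_2,G)$ has dimension $2\delta-2$. So the exponent in (c) cannot be
lowered, and $\cn(G)$ need not collapse onto a copy of $\thom(K_2,G)$. Finally, a
collapse in the other direction need not exist either.

\begin{prop}
There is a graph $G$ such that no deformation retract of $\thom(K_2,G)$ is
homeomorphic to $\cn(G)$.
\end{prop}

\pr Let $L_1$ be the complex with facets $\{a,b,v\}$, $\{a,c\}$, $\{b,c\}$. It
is connected, has no cut points, and is homotopy equivalent to a circle. Let $L$
be the union of $L_1$ with a second copy $L_2$, glued along the vertex $v$. Let
$G$ be the vertex-facet incidence graph of $L$.

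The complex $L$ is one of the two components of $\cn(G)$. The two components of
$\thom(K_2,G)$ are both isomorphic to the complex $P$ of all cells $(A,B)$ with
$A\in L$ and $B\subseteq N(A)$. The edge $(\{v\},N(\{v\}))$ is a maximal cell of
$P$. Removing its interior leaves two disjoint complexes $P_1$ and $P_2$, with
$P_k\simeq L_k\simeq S^1$.

Consider an embedding of $L$ in $P$. As $L_1$ and $L_2$ have no cut points, their
images avoid the interior of that edge. As the two images intersect, they lie in
the same $P_k$. But $H_1(P)$ has rank $2$, so the image of $L$ is not a
deformation retract of~$P$.
\qed

\vskip5pt

The example showing that (c) is sharp rests only on dimension. We have not been
able to decide whether dimension is essentially the only obstruction.

\begin{quest}
Is every thickening of $\cn(G)$ of dimension at least $\dim\thom(K_2,G)+3$ a
thickening of $\thom(K_2,G)$?
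\end{quest}

\end{document}
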